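# Rigidity of the Dunkl-deformed unitary Howe pairs in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru, De Bie, De Martino and Oste realised $\mathfrak u(1,1)$ and $\mathfrak u(2|1)$ by Dunkl operators on $\mathbb R^{2n}$, and found their centralisers for $n=1$. For all $n\ge3$ we determine both centralisers under an explicit condition on the roots, and we prove that this condition is also necessary for our description. For $n=2$ we determine them for all but finitely many complex structures, when the parameters are real and nonzero on at least seven reflections. It follows that the irreducibility assertion of Howe duality fails after deformation.

## 1. Introduction

### Setting

Let $E$ be a Euclidean space of dimension $2n$, with orthonormal basis $(e_a)$ and an orthogonal complex structure $J$. Let $G$ be a finite reflection group on $E$, and put $G^J=G\cap\mathrm U(n)$. Let $c$ be a conjugation-invariant complex function on the reflections. Write $\mathcal S$ for the set of reflections with $c_s\neq0$, and $\alpha_s$ for a unit root of $s$. The rational Cherednik algebra $H_c$ is generated by $G$, commuting coordinates $x_a$ and commuting Dunkl operators $\xi_a$, with
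$$[\xi_a,x_b]=\delta_{ab}-2\sum_s c_s(\alpha_s,e_a)(\alpha_s,e_b)s .$$
The elements $E_+=|x|^2/2$, $E_-=-|\xi|^2/2$ and $H=[E_+,E_-]$ span $\mathfrak{sl}_2$. Put $Z_0=-i(Jx,\xi)$ and $\sigma=\sum c_ss$.

The paper [CDDO] constructs two Lie (super)algebras $\mathfrak g\subset\mathcal A=H_c\otimes\mathcal C$, each with a central element $Z$.

**Scalar case.** Here $\mathcal C=\mathbb C$ and $\mathfrak g=\mathfrak{sl}_2\oplus\mathbb CZ\cong\mathfrak u(1,1)_{\mathbb C}$, where $Z=i(Z_0+\epsilon\sigma)$. The basic choice is $\epsilon=0$; we allow any $\epsilon\in\mathbb C$.

**Spinor case.** Here $\mathcal C=\operatorname{End}(\Lambda^\bullet\mathbb C^n)$ is the Clifford algebra, with $\gamma(v)^2=|v|^2$, and $\mathfrak g\cong\mathfrak u(2|1)_{\mathbb C}$. Let $z_j$ be complex coordinates, $\zeta_j$ the Dunkl–Wirtinger derivatives, and $\mathsf f_j^\dagger,\mathsf f_j$ the creation and annihilation operators. The odd part of $\mathfrak g$ has basis
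$$F_+=\sum\bar z_j\mathsf f_j^\dagger,\quad F_-=2\sum\zeta_j\mathsf f_j^\dagger,\quad \bar F_+=\sum z_j\mathsf f_j,\quad \bar F_-=2\sum\bar\zeta_j\mathsf f_j .$$
The even part is spanned by $\mathfrak{sl}_2$ and
$$Z_1=Z_0-\sum_s c_ss\tau_s,\qquad Z_2=\tfrac i4\sum_a\gamma(e_a)\gamma(Je_a)=\deg-\tfrac n2,$$
where $\tau_s=i\gamma(J\alpha_s)\gamma(\alpha_s)$. The central element is $Z=i(Z_1-Z_2)$. In conditions involving $\epsilon^2$, the spinor case counts as $\epsilon^2=1$.

Let $\mathcal U\subset\mathcal A$ be the algebra generated by $\mathfrak g$. Let $\Omega$ be the quadratic Casimir of $\mathfrak{sl}_2$, respectively $\mathfrak{sl}(2|1)$. The diagonally embedded group $G^J$ commutes with $\mathcal U$.

### Previous results

For the orthogonal pairs, the centralisers are known for every $G$ and are flat deformations of the classical ones. See [FH, CD, BFH] for $\mathfrak{sl}_2$, and [O, CDO] for $\mathfrak{osp}(1|2)$.

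For the unitary pairs, [CDDO] proves that $\operatorname{Cent}_{\mathcal A}(\mathfrak g)$ is generated by $Z$ and $G^J$ when $n=1$. For general $n$ it decomposes the standard modules into $\mathfrak g$-isotypic components and leaves the centraliser open. I know of no later determination for $n\ge2$.

### New results

A *root line* is a complex line $\ell=\mathbb R\alpha_s+\mathbb RJ\alpha_s$ with $s\in\mathcal S$. For any real plane $\ell$, put $\mathcal S_\ell=\{s\in\mathcal S:\alpha_s\in\ell\}$.

- Two complex lines are *oblique* if they are neither equal nor orthogonal.
- The data are *connected* if the root lines span $E$ and their obliqueness graph is connected. This holds for every $J$ when $G$ is irreducible and $c$ is nowhere zero.
- A root line $\ell$ is *tame* if $|\mathcal S_\ell|=1$, or if $\mathcal S_\ell=\{s,s'\}$ and either $\epsilon^2\ne1$ or $c_s^2\neq c_{s'}^2$.

**Theorem A.** *Let $n\geq3$. In both cases, and for all complex parameters, the following are equivalent.*

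1. *The data are connected and some root line is tame.*
2. $\operatorname{Cent}_{\mathcal A}(Z)=\mathcal U\otimes\mathbb CG^J$.
3. $\operatorname{Cent}_{\mathcal A}(\mathfrak g)=\operatorname{Centre}(\mathcal U)\otimes\mathbb CG^J$.

*The algebra $\mathcal U$ is independent of $G,J,c$. In the scalar case its centre is $\mathbb C[Z,\Omega]$.*

*For connected data with $\epsilon^2\neq1$, condition 1 fails exactly when $\mathcal S$ has type $E_6$ or $E_8$ and $e^{2\pi J/3}$ permutes its roots.*

For example, the basic $\mathfrak u(1,1)$ has centraliser $\mathbb C[Z_0,\Omega]\otimes\mathbb CG^J$ in types $A_{2n},B_{2n},D_{2n}$, for every $n\ge3$, every $J$ and every nowhere zero $c$.

**Theorem B.** *Let $n\ge3$, let the data be connected, and let $c,\epsilon$ be real. In both cases $\operatorname{Cent}_{\mathcal A}(\mathfrak g)$ is a finitely generated $\mathbb C[Z,\Omega]$-module, even if no root line is tame.*

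Its Gelfand–Kirillov dimension is therefore $2$. At $c=0$ the centraliser contains the image of $U(\mathfrak{gl}_n)$, which has Gelfand–Kirillov dimension $4n-4$.

**Theorem C.** *Let $n=2$, let $c,\epsilon$ be real, and let $|\mathcal S|\geq7$. Suppose $|\mathcal S_\ell|=1$ for every root line. In both cases $\operatorname{Cent}_{\mathcal A}(\mathfrak g)=\mathbb C[Z,\Omega]\otimes\mathbb CG^J$.*

A plane in $\mathbb R^4$ is stable under only four orthogonal complex structures, so only finitely many $J$ are excluded. Every irreducible group of rank four has at least ten reflections.

Now take $\epsilon$ real and $c$ real and small, so that the standard module $M_c(\tau)$ is unitary. In [CDDO], each $\mathfrak g$-type of $M_c(\tau)$, or of $M_c(\tau)\otimes\Lambda^\bullet\mathbb C^n$, is paired with a multiplicity space. Classically these spaces are irreducible.

**Corollary D.** *Under the conditions of Theorem A(1) or Theorem C, the centraliser acts on each multiplicity space through $\mathbb CG^J$.*

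*Under the hypotheses of Theorem B or C, irreducible $(\operatorname{Cent}(\mathfrak g),\mathfrak g)$-modules occur with unbounded multiplicities in each of the following cases:*

- *the spinor case;*
- *the scalar case with $\epsilon=\pm1$;*
- *the scalar case with $\epsilon=0$, $n\ge3$ and $\tau$ trivial, if some involution in $G$ anticommutes with $J$.*

The proofs do not require the eigenvalues of $Z$, and we do not compute them in general. Instead we write $Z$ as a matrix differential operator and study the crossings of the eigenvalues of its principal symbol. This viewpoint, and the formal block diagonalisation in §7, are borrowed from the theory of Landau–Zener crossings (see [CdV]). No theorem from that theory is used.

## 2. Three identities for symbols

The group $\mathrm O(E)$ acts on $\mathcal C$. It acts on $\mathcal P=\mathbb C[x,\xi]\otimes\mathcal C$ by $(k\cdot f)(p)=k(f(k^{-1}p))$, where $p=(x,\xi)\in E\times E$. For $N\in\mathfrak{so}(E)$ put
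$$\mu_N=(Nx,\xi),\qquad \nabla_Nf=\tfrac{d}{d\theta}\big|_0\,e^{-\theta N}\cdot f,\qquad D_N=\partial_{Nx}+\tfrac14\sum_a\gamma(e_a)\gamma(Ne_a).$$
The Clifford term is omitted in the scalar case. Then $[D_N,\cdot]$ acts on symbols as $\nabla_N$, and $\nabla_N\mu_{N'}=\mu_{[N',N]}$.

For $g\in G$ choose a unitary $\tilde g\in\mathcal C$ that implements $g$ by conjugation, and put $\hat g=g\tilde g$. In the scalar case take $\tilde g=1$. In the spinor case use the natural action on $\Lambda^\bullet\mathbb C^n$ for $g\in G^J$. For reflections take $\tilde s=\gamma(\alpha_s)\omega$, where $\omega$ is the volume element with $\omega^2=1$.

We use the PBW theorem and the Dunkl embedding [EG], in the gauge
$$\xi_a\mapsto\partial_a+\sum_sc_s\frac{(\alpha_s,e_a)}{(\alpha_s,x)}s .$$
Each $X\in\mathcal A$ becomes $\sum_g\hat gX_g$, where the $X_g$ are $\mathcal C$-valued differential operators with rational coefficients. If $X$ has order $d$, the order $d$ symbols $f_g$ of the $X_g$ lie in $\mathcal P$. We say that $X$ *has invariant symbol* if every $f_g$ is $\mathrm U(n)$-invariant.

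The formula $X\hat h=\sum_g\hat gX_{g,h}$ embeds $\mathcal A$ in the algebra of $G\times G$ matrices of such operators. Up to a nonzero constant,
$$X_{g,h}=h^{-1}\cdot X_{gh^{-1}}.\tag{2.1}$$
We let $\mathrm O(E)$ act on matrices entrywise.

Call the complex structures $I=g^{-1}Jg$ *sheets*, and group the indices $g$ into blocks by their sheets. Two sheets $I,K$ are *adjacent* if $K=sIs$ for some $s\in\mathcal S$. In that case $K=I(1-2P_\ell)$, where $P_\ell$ is the orthogonal projection onto $\ell=\mathbb R\alpha_s+\mathbb RI\alpha_s$. The reflections joining $I$ to $K$ are exactly those in $\mathcal S_\ell$. Adjacent sheets induce opposite orientations, so the graph of sheets is bipartite.

For a root line $\ell$ we write
$$J_\ell=J(1-2P_\ell),\qquad L_\ell=\mu_{JP_\ell}=\tfrac12(\mu_J-\mu_{J_\ell}).$$

The element $\hat g^{-1}Z\hat g$ is $Z$ with $J$ replaced by $I=g^{-1}Jg$. Substituting the Dunkl embedding, it equals $D_I+\sum_sc_s\hat s\,\Gamma\beta_s$, where
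$$\Gamma=1,\quad\beta_s=\frac{(I\alpha_s,x)}{(\alpha_s,x)}+i\epsilon\quad\text{(scalar)};\qquad
\Gamma=\gamma(IP_\ell x)\omega,\quad\beta_s=\frac1{(\alpha_s,x)}\quad\text{(spinor)}.$$
Hence the matrix of $Z$ is $D+A$, with $D=\operatorname{diag}(D_I)$. The block $A_{KI}$ vanishes unless $I$ and $K$ are adjacent, and then
$$A_{KI}=\Gamma a,\qquad a=\sum_{s\in\mathcal S_\ell}c_s\beta_s\Theta_s .\tag{2.2}$$
Here $\Theta_s$ is the invertible constant matrix of right multiplication by $\hat s$.

The factor $\Gamma$ is invariant under $\mathrm{SO}(\ell)\times\mathrm{SO}(\ell^\perp)$, and is invertible when $P_\ell x\ne0$. The entries of $a$ are scalar homogeneous functions of $P_\ell x$. The matrix $a$ is generically invertible, because its residue along a mirror is invertible.

**Lemma 1.** *Let $X$ have order $d$ and commute with $Z$. Its principal matrix symbol is block diagonal, so $f_g=0$ for $g\notin G^J$. The diagonal blocks $f_I$ satisfy*
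$$\nabla_If_I=0,\tag{2.3}$$
$$f_IA_{IK}=A_{IK}f_K\quad\text{on }\mu_I=\mu_K,\text{ for adjacent }I,K,\tag{2.4}$$
$$f_IB=Bf_K\quad\text{on }\mu_I=\mu_K,\text{ for }I=J_\ell,\ K=J_m,\ \ell\ne m.\tag{2.5}$$
*Here $B=\sum_MA_{IM}A_{MK}/(\mu_M-\mu_I)$.*

*Proof.* Let $f,f',f''$ be the terms of orders $d,d-1,d-2$ in the full symbol of $X$. We compare orders in $[Z,X]=0$.

Order $d+1$ gives $(\mu_I-\mu_K)f_{IK}=0$. Order $d$ gives (2.3) on the diagonal. Off the diagonal it gives
$$(\mu_I-\mu_K)f'_{IK}=f_IA_{IK}-A_{IK}f_K .$$
This proves (2.4), and shows that $f'_{IK}=0$ for distinct non-adjacent sheets. For such sheets, order $d-1$ gives
$$(\mu_I-\mu_K)f''_{IK}+\sum_M(A_{IM}f'_{MK}-f'_{IM}A_{MK})=0 .$$
Substitute the formula for $f'$ and restrict to $\mu_I=\mu_K$. The terms containing $f_M$ cancel, leaving (2.5). ∎

Our aim is to show that $f_J$ is $\mathrm U(n)$-invariant.

## 3. Invariance for one complex plane suffices

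**Lemma 2.** *For each root line $\ell$ there is a constant diagonalisable matrix $j_\ell$, with scalar entries, such that $L_\ell$ divides $\nabla_{JP_\ell}f_J-[j_\ell,f_J]$. If $|\mathcal S_\ell|=1$, we may take $j_\ell=0$.*

*Proof.* Let $I=J_\ell$ and $A_{JI}=\Gamma a$. On $L_\ell=0$ we have $f_J=a(\Gamma f_I\Gamma^{-1})a^{-1}$. Apply $\nabla_I=\nabla_J-2\nabla_{JP_\ell}$, which kills $L_\ell$, $\Gamma$ and $f_I$. This gives
$$\nabla_{JP_\ell}f_J=[j,f_J]\quad\text{on }L_\ell=0,\qquad j=-\tfrac12(\nabla_Ia)a^{-1}.$$
The matrix $j$ depends only on the direction of $P_\ell x$. Both $f_J$ and $\nabla_{JP_\ell}f_J$ are invariant under $e^{\theta J}$, which rotates this direction. So we may replace $j$ by its value $j_\ell$ in one generic direction.

This value lies in the algebra generated by the $\Theta_s\Theta_{s'}^{-1}$ with $s,s'\in\mathcal S_\ell$. That algebra is a quotient of a twisted group algebra of a cyclic rotation group, so it is commutative and semisimple. It consists of scalars if $|\mathcal S_\ell|=1$. ∎

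**Lemma 3.** *Let $f,\varphi$ be polynomial maps from $E\times E$ to a finite-dimensional $\mathrm U(n)$-module, and let $j$ be a diagonalisable endomorphism of that module. Let $P$ be the orthogonal projection onto a complex subspace, with $[P,P_\ell]\ne0$. If*
$$\nabla_{JP}f=0\qquad\text{and}\qquad(\nabla_{JP_\ell}-j)f=L_\ell\varphi,$$
*then $\varphi=0$.*

*Proof.* In $\mathfrak u(n)_{\mathbb C}$, decompose $JP_\ell=N_-+N_0+N_+$ into weights $-1,0,1$ for the circle $e^{\theta JP}$. All three components are nonzero. Write $\mu_\pm,\mu_0$ and $\nabla_\pm,\nabla_0$ accordingly. Comparing highest and lowest weights shows that $\varphi$ has weight zero. Hence
$$\nabla_\pm f=\mu_\pm\varphi,\qquad(\nabla_0-j)f=\mu_0\varphi .$$

Let $u\in\ell$ be a unit vector and put $\delta=|Pu|^2-|(1-P)u|^2$. Then $N_0-\delta JP$ is scalar on the complex span of $Pu$ and $(1-P)u$, so it commutes with $N_0$ and $N_\pm$. In particular $\nabla_\pm\mu_0=\pm\delta'\mu_\pm$ for a single constant $\delta'$.

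The operator $T=\nabla_{N_0-\delta JP}-j$ is diagonalisable. It commutes with $\nabla_\pm$ and with multiplication by $\mu_0$ and $\mu_\pm$, and $Tf=\mu_0\varphi$. Passing to eigencomponents, we may assume $\nu f=\mu_0\varphi$ for a constant $\nu$.

Suppose $\varphi\ne0$. Then $\nu\neq0$, $f\ne0$ and $\mu_0\nabla_\pm f=\nu\mu_\pm f$. The quadric $\mu_0$ is irreducible and divides neither $\mu_+$ nor $\mu_-$. Let $\mu_0^e$ be its highest power dividing $f$. Dividing by $\mu_0^e$ and reducing modulo $\mu_0$ gives $e\delta'=\nu=-e\delta'$, a contradiction. ∎

**Proposition 4.** *Let $n\ge3$ and let the data be connected. If $\nabla_{JP}f_J=0$ for one orthogonal projection $P$ of complex rank two, then $f_J$ is $\mathrm U(n)$-invariant.*

*Proof.* Let $\mathcal Q$ be the set of all such projections, and let $\ell$ be a root line. We claim that the circle $e^{\theta JP_\ell}$ preserves $\mathcal Q$. This is clear if $P_\ell$ commutes with every member of $\mathcal Q$. Otherwise Lemmas 2 and 3 give $\nabla_{JP_\ell}f_J=[j_\ell,f_J]$. The circle then only conjugates $f_J$ by constant scalar matrices, and the claim follows.

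These circles generate $\mathrm U(n)$. Indeed, suppose the complex Lie algebra generated by the $P_\ell$ contains $\mathfrak{gl}(W)$, and $\ell$ is neither contained in $W$ nor orthogonal to it. Then it contains the $\operatorname{ad}P_W$-weight components of $P_\ell$, and hence $\mathfrak{gl}(W+\ell)$. Connectedness completes the induction.

So $\mathcal Q$ contains all projections of rank two. These span the Hermitian matrices when $n\geq3$. ∎

## 4. Producing one plane

Let $\ell,m$ be oblique root lines. Choose unit vectors $u\in\ell$ and $v\in m$ with Hermitian product $\kappa=\langle u,v\rangle\in(0,1)$. Then $x_1=\langle x,u\rangle$ and $x_2=\langle x,v\rangle$ are complex coordinates on $U=\ell+m$. Define $\xi_1,\xi_2$ in the same way.

The quadrics $L_\ell=\operatorname{Im}(\bar x_1\xi_1)$ and $L_m=\operatorname{Im}(\bar x_2\xi_2)$ are irreducible and involve disjoint sets of variables. They generate a prime ideal, whose real zero set $\Sigma$ is Zariski dense in its complex zero set. The set $\Sigma$ is the union of the real vector spaces
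$$\Sigma_{w_1,w_2}=\{(x,\xi):(x_j,\xi_j)=w_jr_j,\ r_j\in\mathbb R^2,\ j=1,2\},\qquad|w_1|=|w_2|=1 .$$
If $\mu_N$ vanishes on $\Sigma$, then $N$ is a combination of $JP_\ell$ and $JP_m$. This has two consequences.

- **(Σ1)** If such an $N$ has real rank two, it is a multiple of $JP_\ell$ or of $JP_m$.
- **(Σ2)** $\nabla_{JP_\ell}L_m=\mu_{[P_\ell,P_m]}$ does not vanish identically on $\Sigma$. Indeed, $[P_\ell,P_m]$ is nonzero and trace-orthogonal to $JP_\ell$ and $JP_m$.

Let $a$ be the factor in (2.2) for either block joining $J$ and $J_\ell$. Its restriction to the unit circle of $\ell\cong\mathbb C$ extends to a rational function $a(w)$.

**Lemma 5.** *Suppose $|\mathcal S_\ell|\le2$, and fix $\eta,\eta'\ne0$. Consider conjugation by $a(\eta w)^{-1}a(\eta'/w)$, by $a(\eta w)a(\eta'/w)^{-1}$, or by their inverses. As $w\to0$ these operators are $O(|w|^{-4})$. They are bounded if $\ell$ is tame.*

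*Proof.* If $|\mathcal S_\ell|=1$, the operators are the identity. Otherwise the two roots are orthogonal. Let $I$ be the source sheet of the block, and take $\alpha_2=I\alpha_1$. Put $P_\ell x=\cos\vartheta\,\alpha_1+\sin\vartheta\,\alpha_2$ and $y=e^{i\vartheta}$, a constant multiple of $w^{\pm1}$.

In the scalar case, $\beta_1=\tan\vartheta+i\epsilon$, $\beta_2=-\cot\vartheta+i\epsilon$ and $(\Theta_1^{-1}\Theta_2)^2=1$. In the spinor case, $\beta_1=1/\cos\vartheta$, $\beta_2=1/\sin\vartheta$ and $(\Theta_1^{-1}\Theta_2)^2=-1$.

So $\Theta_1^{-1}a$ has two fixed eigenspaces. Up to a common factor, its eigenvalues are
$$a_\pm=(c_1\mp c_2)-(c_1\pm c_2)\frac{(1-\epsilon)y^2+(1+\epsilon)y^{-2}}2,$$
with $\epsilon=1$ in the spinor case. If $\epsilon^2\ne1$, each $a_\pm$ has the same order at $0$ as at $\infty$. If $\epsilon^2=1$ and $c_1^2\ne c_2^2$, then $a_+/a_-$ has finite nonzero limits at both points. In the remaining case, $a_+/a_-$ is a constant multiple of $y^{\pm2}$. The bounds follow. ∎

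**Proposition 6.** *If $\ell$ is tame and $|\mathcal S_m|\le2$, then $\nabla_{JP_U}f_J=0$.*

*Proof.* Put $I=J_\ell$, $K=J_m$ and $Q=1-P_U$. Any $s\in\mathcal S_\ell$ commutes with $JQ$. By (2.1) and (2.3), it therefore suffices to show that $\nabla_{JQ}f_I=0$.

*Step 1: the pole of $B$.* Let $M$ be a common neighbour of $I$ and $K$. The maps $M-I$ and $M-K$ have rank two, and their difference has image $U$. So both images lie in $U$, and $\nabla_{JQ}B=0$.

Localise $\mathbb C[x,\xi]/(L_\ell-L_m)$ at the prime generated by $L_\ell$. The result is a discrete valuation ring $\mathcal O$. The plane $m$ is not $I$-stable, so (Σ1) shows that $\mu_M-\mu_I$ is a unit of $\mathcal O$ unless $M=J$. Nonzero functions of $x$ alone are also units. Hence $2L_\ell B$ is invertible over $\mathcal O$, and
$$2L_\ell B\equiv A_{IJ}A_{JK}\pmod{L_\ell}.$$

*Step 2: restriction to $\Sigma$.* Let $\varphi,\varphi'$ be the components of $f_I,f_K$ on which $\nabla_{JQ}=ik$, where $k\in\mathbb Z$. They satisfy (2.3) and (2.5). Assume $\varphi\ne0$. We must prove $k=0$.

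Write $\varphi=L_\ell^e\varphi_0$ with $L_\ell\nmid\varphi_0$. The derivation $\nabla_I$ kills $\varphi_0$ and $L_\ell$. By (Σ2), it is generically transverse to $\Sigma$ inside $\{L_\ell=0\}$. Hence $\varphi_0|_\Sigma\neq0$.

By (2.5), $\varphi'\neq0$. In the same way $\varphi'=L_m^{e'}\varphi_0'$ with $\varphi'_0|_\Sigma\ne0$. Step 1 gives $e=e'$ and
$$\psi:=A_{IJ}^{-1}\varphi_0A_{IJ}=A_{JK}\varphi_0'A_{JK}^{-1}\quad\text{on }\Sigma .\tag{4.1}$$
On a generic $\Sigma_{w_1,w_2}$, each of $A_{IJ}$ and $A_{JK}$ is a scalar function times a constant invertible matrix. So $\psi$ restricts there to a nonzero polynomial of bounded degree.

*Step 3: a return map.* Choose $\theta$ with $t:=e^{i\theta}=iw_1/w_2$, and put $b=2\kappa\sin\theta$. In the coordinates $(x_1,x_2)$,
$$e^{\theta I}=\begin{pmatrix}t^{-1}&0\\-ib&t\end{pmatrix},\qquad e^{\theta K}=\begin{pmatrix}t&-ib\\0&t^{-1}\end{pmatrix}.$$
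With $r_2'=r_2-br_1$, these maps act successively by
$$(w_1r_1,\,w_2r_2)\mapsto(-iw_2r_1,\,iw_1r_2')\mapsto(w_1(r_1+br_2'),\,w_2r_2').$$
Thus $h=e^{\theta K}e^{\theta I}$ preserves $\Sigma_{w_1,w_2}$. We have $h=h_0e^{2\theta JQ}$, where $h_0\in\mathrm{SU}(U)$ has eigenvalues $\lambda^{\pm1}$ with
$$\lambda+\lambda^{-1}=2+\kappa^2(t-t^{-1})^2.\tag{4.2}$$

Write $A_{IJ}=\Gamma a$ and $A_{JK}=\Gamma'a'$. The functions $\varphi_0,\Gamma$ are $e^{\theta I}$-invariant, and $\varphi'_0,\Gamma'$ are $e^{\theta K}$-invariant. Using the two expressions in (4.1) in turn gives $\psi(hp)=C\,h(\psi(p))\,C^{-1}$, where
$$C=a'(w_2)\,a'(iw_1)^{-1}\,a(-iw_2)^{-1}\,a(w_1).$$
Equivalently, $t^{2k}\,h_0^{-1}\cdot\psi=C\psi C^{-1}$ on $\Sigma_{w_1,w_2}$.

Polynomial maps on this space are sums of $h_0$-eigenvectors with eigenvalues $\lambda^j$, on which $(-1_U)\oplus1_{U^\perp}$ acts by $(-1)^j$. The latter element equals $e^{\pi I}e^{-\pi JQ}$, so it acts on $\psi$ by $(-1)^k$. Since $h_0$ commutes with $\operatorname{Ad}C$, we obtain
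$$\det(t^{2k}\lambda^j-\operatorname{Ad}C)=0\tag{4.3}$$
for some $j\equiv k\pmod2$, with $|j|$ bounded independently of $w_1,w_2$.

*Step 4: asymptotics.* Put $w_1=w$ and $w_2=\eta/w$ for a generic $\eta$ of modulus one. Then $t=iw^2/\eta$, and a single $j$ satisfies (4.3) for infinitely many $w$.

The curve (4.2) in the variables $(w,\lambda)$ is irreducible. Indeed, the factor $4+\kappa^2(t-t^{-1})^2$ of its discriminant has simple zeros, because $0<\kappa<1$. So (4.3) holds on the whole curve.

As $w\to0$, the two branches have $|\lambda|\asymp|t|^{\pm2}$. Lemma 5 gives $(\operatorname{Ad}C)^{\pm1}=O(|t|^{-2})$. Hence $|2k\pm2j|\le2$ for both signs, that is, $|k|+|j|\le1$. Since $j\equiv k\pmod 2$, we get $k=0$. ∎

## 5. Sufficiency in Theorem A, and Theorem B

**Lemma 7.** *Let $n\geq3$. Every nonzero element of $\mathcal U$ has invariant symbol, supported at $g=1$. Every $\xi$-homogeneous element of $\mathcal P^{\mathrm U(n)}$ is such a symbol. Moreover,*
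$$\mathcal U\cong U(\mathfrak{gl}_2),\qquad\text{respectively}\qquad\mathcal U\cong U(\mathfrak{gl}(2|1))\Big/\Big\langle\prod_{l=0}^n\big(Z_2+\tfrac n2-l\big)\Big\rangle .$$

*Proof.* The first fundamental theorem [H] says that the $\mathrm{GL}_n$-invariants of commuting and anticommuting vectors and covectors are generated by the quadratic contractions. Filtering $\mathcal C$ by Clifford degree, we see that the symbols of elements of $\mathfrak g$ generate $\mathcal P^{\mathrm U(n)}$.

The displayed algebras surject onto $\mathcal U$. It remains to find spanning sets of monomials in them whose symbols are linearly independent.

In the scalar case the PBW monomials suffice, because $|x|^2,|\xi|^2,(x,\xi),\mu_J$ are algebraically independent.

In the spinor case, let $\Pi_l$ be the polynomial in $Z_2$ that projects onto $\Lambda^l$. The block from degree $l$ to degree $l'$ is spanned by the elements $uF^R\Pi_r\bar F^S$. Here $u$ is a PBW monomial of $\mathfrak{sl}_2\oplus\mathbb CZ$, and $R,S\subset\{+,-\}$ satisfy $r+|R|=l'$ and $r+|S|=l$.

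If $l+l'\le n$, then $r\le\lfloor n/2\rfloor\le n-2$. At a generic point, a change of bases turns the symbols of $F_\pm,\bar F_\pm$ into $\mathsf f_1^\dagger,\mathsf f_2^\dagger,\mathsf f_1,\mathsf f_2$. Given a linear relation among the $F^R\Pi_r\bar F^S$, choose a minimal $S$ occurring in it. Apply the relation to $F^Sv$, with $0\ne v\in\Lambda^r\mathbb C^{n-2}$. This shows that all coefficients with that $S$ vanish, a contradiction.

If $l+l'>n$, exchange the roles of $F$ and $\bar F$, and of $l$ and $n-l$. ∎

In particular, the sum $\sum_{g\in G^J}\hat g\,\mathcal U$ is direct. So (2) implies (3) in Theorem A.

**Proof that (1) implies (2).** Take a tame line $\ell$ and a root line $m$ oblique to it.

Suppose $|\mathcal S_m|\ge3$. Then $G^J$ contains a rotation $r$ of $m$, by a root of unity $\zeta\ne\pm1$. The number $\langle ru,u\rangle=1-\kappa^2+\zeta\kappa^2$ has modulus strictly between $0$ and $1$. So we may replace $m$ by the tame line $r\ell$.

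Thus we may assume $|\mathcal S_m|\le2$. By Lemma 1 and Propositions 6 and 4, every $X$ commuting with $Z$ has invariant symbol, supported on $G^J$. By Lemma 7, subtracting an element of $\mathcal U\otimes\mathbb CG^J$ lowers its order. Induction on the order finishes the proof. ∎

**Proof of Theorem B.** Take traces over both the matrix and the spinor indices. Step 1 of Proposition 6 holds for every oblique pair, so the matrices $A_{IK}$ and $B$ that we used are generically invertible on the relevant hypersurfaces. The scalar polynomials $\operatorname{tr}f_I$ therefore satisfy those instances of (2.3)–(2.5) with $A$ and $B$ replaced by $1$.

The arguments of §§3–4 now apply to these polynomials with $j_\ell=0$ and $C=1$, and no tameness is needed. Thus $\operatorname{tr}f_J$ is $\mathrm U(n)$-invariant.

If $X$ commutes with $\mathfrak g$, its symbol is also killed by $x\cdot\partial_\xi$ and $\xi\cdot\partial_x$. Hence $\operatorname{tr}f_J$ lies in
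$$\mathcal R=\mathbb C[x,\xi]^{\mathrm U(n)\times\mathrm{SL}_2}=\mathbb C[\mu_J,\Delta],\qquad\Delta=|x|^2|\xi|^2-(x,\xi)^2 .$$
This ring is generated by the symbols of $Z$ and $\Omega$.

Let $\mathcal G$ be the graded algebra spanned by the symbols $f_J$ of elements of $\operatorname{Cent}(\mathfrak g)$. For real parameters there is an antilinear anti-involution of $\mathcal A$ with
$$x_a^\dagger=x_a,\qquad\xi_a^\dagger=-\xi_a,\qquad g^\dagger=g^{-1},\qquad\gamma(e_a)^\dagger=\gamma(e_a).$$
It preserves $\mathfrak g$. At real points it sends a symbol of order $d$ to $(-1)^d$ times its Hermitian adjoint. So $\mathcal G$ is closed under adjoints.

Choose $f^{(1)},\dots,f^{(r)}\in\mathcal G$ whose span over $\mathbb C(x,\xi)$ contains $\mathcal G$. The map $f\mapsto(\operatorname{tr}ff^{(i)})_i$ is $\mathcal R$-linear from $\mathcal G$ to $\mathcal R^r$. It is injective, since an element of its kernel has $\operatorname{tr}ff^*=0$. Thus $\mathcal G$ is finitely generated over $\mathcal R$. Lifting homogeneous generators proves the theorem. ∎

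## 6. Necessity in Theorem A

**The exceptional list.** Suppose the data are connected, $\epsilon^2\ne1$, and no root line is tame. Then every $|\mathcal S_\ell|\ge3$.

Each $\mathcal S_\ell$ is the set of reflections of a dihedral group, whose rotation subgroup has order $|\mathcal S_\ell|$. Generators of these subgroups are complex reflections of order at least three. By connectedness they generate an irreducible group of rank $n\ge3$.

By the Shephard–Todd classification [ST], the only such groups are $G_{25}$ and $G_{32}$. They have ranks $3$ and $4$, and a single orbit of $12$, respectively $40$, reflecting hyperplanes, all of order three.

So $\mathcal S$ is irreducible, with $36$ reflections in rank $6$ or $120$ in rank $8$, and every root lies in a subsystem $A_2$. Its type is therefore $E_6$ or $E_8$, and $e^{2\pi J/3}$ permutes the roots. Conversely, this last property forces $|\mathcal S_\ell|\geq3$ for every root line.

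**Proof that (3) implies (1).** Assume that (1) fails. We construct an element of $\operatorname{Cent}(\mathfrak g)$ with non-invariant symbol. By Lemma 7, this contradicts (3).

Suppose the data are disconnected. Then $E=E'\oplus E''$ is an orthogonal sum of nonzero complex subspaces, with each root line in one summand. Every generator of $\mathfrak g$ is the sum of the generators for $E'$ and $E''$. The element $Z$ for $E'$ commutes with $\mathfrak g$, and its symbol $\mu_{JP_{E'}}$ is not invariant.

Now suppose the data are connected and no line is tame. Twisting $G\subset H_c$ by a character changes the signs of $c$ on any chosen conjugacy classes. So we may assume that no two nonzero values of $c$ are opposite.

Let $\mathcal C'$ be an auxiliary copy of the Clifford algebra, and work in the ordinary tensor product $\mathcal A\otimes\mathcal C'$. Primes denote the spinor operators in $H_c\otimes\mathcal C'$.

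Put $\sigma_\ell=\sum_{s\in\mathcal S_\ell}c_ss$. The element $\tau_s$ depends only on the root line $\ell$ of $s$; call it $\tau_\ell$. Put $\epsilon_\ell=\epsilon$ in the scalar case and $\epsilon_\ell=-\tau_\ell$ in the spinor case. Then $Z^\flat=Z_0+\sum_\ell\sigma_\ell\epsilon_\ell$ equals $-iZ$, respectively $Z_1$, and
$$Z^\flat-Z_1'=\sum_\ell\sigma_\ell(\epsilon_\ell+\tau_\ell').$$

Define the idempotent
$$e=\frac1{|G^J|}\sum_{g\in G^J}{\det}_{\mathbb C}(g)^{-\nu}\,\hat g\otimes g\Pi'_1 .$$
In the spinor case take $\nu=0$. In the scalar case take $\nu=0,1,2$ according as $\epsilon=-1$, $\epsilon=1$ or $\epsilon^2\ne1$.

We claim that $Z^\flat e=Z_1'e$. Let $r$ rotate $\ell$ by $\zeta=e^{2\pi i/|\mathcal S_\ell|}$. It acts on spinors as $\zeta^{(1-\tau_\ell)/2}$. Let $\varpi$ be a joint spectral projection of $\epsilon_\ell$ and $\tau'_\ell$ on which $\epsilon_\ell+\tau_\ell'\ne0$. The choice of $\nu$ gives
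$$r\varpi e=\zeta^{\pm1}\varpi e,$$
where $r$ is taken in $H_c$. For $\nu=2$ this uses $\zeta^3=1$, which was proved above.

Conjugation invariance of $c$ gives $\sigma_\ell r^2=\sigma_\ell$. If $|\mathcal S_\ell|=2$, the two parameters are equal, so also $\sigma_\ell r=\sigma_\ell$. In every case $\sigma_\ell\varpi e=0$, which proves the claim.

The element $Y=F'_+\bar F'_--F'_-\bar F'_+$ commutes with $\mathfrak{sl}_2$, $Z_1'$ and $e$. By the claim, $Ye$ commutes with $Z^\flat$, and hence with the even part $\mathfrak g_{\bar0}$. So do its matrix entries $X\in\mathcal A$ with respect to $\mathcal C'$.

These entries have order at most one and scalar symbols $f_g$. The symbols $f_1$ of the entries on $\Lambda^1$ are nonzero multiples of $\bar z_j\bar\zeta_k-z_k\zeta_j$, which are not invariant. This settles the scalar case.

In the spinor case, $X_0=XF_+F_-\bar F_+\bar F_-$ also commutes with $\mathfrak g_{\bar0}$. Writing a dot for the adjoint action, put
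$$X_1=\bar F_+\bar F_-\cdot X_0,\qquad X_2=F_+F_-\cdot X_1 .$$
Then $F_\pm\cdot X_2=0$. The element $Z^\sharp=2Z_2-Z_1$ acts on $X_1$ by $-2$, while $\mathfrak{sl}_2$ and $\bar F_\pm$ kill $X_1$. The relations of $\mathfrak g$ in [CDDO] give
$$\bar F_+\cdot X_2=\big(2E_+F_--F_+(H+Z^\sharp)\big)\cdot X_1=0,$$
$$\bar F_-\cdot X_2=\big((H-Z^\sharp)F_-+2F_+E_-\big)\cdot X_1=0 .$$
So $X_2$ commutes with $\mathfrak g$. On symbols, the four adjoint actions are Clifford contractions. Hence the symbol of $X_2$ is that of $X$ times a nonzero multiple of the Gram determinant of $x,Jx,\xi,J\xi$. It is not invariant. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

By induction on the order, it suffices to show that every $X\in\operatorname{Cent}(\mathfrak g)$ has all its symbols $f_g$ in $\mathcal R=\mathbb C[\mu_J,\Delta]$.

**Step 1: reduction to the scalar case.** In the spinor case, each $f_g$ commutes with $\gamma(x),\gamma(Jx),\gamma(\xi),\gamma(J\xi)$. For $n=2$ these generate $\mathcal C$ at a generic point, so $f_g$ is scalar. The block of $X$ on $\Lambda^0$ has the same symbols and commutes with $\mathfrak{sl}_2$ and $Z_0-\sigma$. So we need only treat the scalar case.

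**Step 2: normalising $X$.** Complex lines in $\mathbb C^2$ are the points of a round sphere, and orthogonal lines are antipodal. We claim there are root lines $\ell,m,m'$ such that $m$ and $m'$ are oblique to $\ell$ at different angles.

Suppose not. There are at least seven root lines, so four of them are pairwise non-antipodal, and these must form a regular tetrahedron. A fifth is at the tetrahedral distance from three of the vertices, so it equals the fourth. This is a contradiction. The data are also connected, since no line is orthogonal to both $\ell$ and $m$.

Each $f_g$ is invariant under $e^{\theta J}$ and $\mathrm{SL}_2$. By the first fundamental theorem for $\mathrm{GL}_2$, it is a polynomial in the $\mu_N$ with $N\in\mathfrak u(2)$. By Lemma 2, it agrees modulo $L_\ell$ with its average over $e^{\theta JP_\ell}$. That average lies in $\mathcal R[L_\ell]$.

So $f_g$ agrees on $L_\ell=0$ with an element of $\mathcal R$, and the same holds for every root line. These elements coincide for oblique lines, because $\mu_J$ and $\Delta$ are algebraically independent on $\Sigma$. By connectedness they all coincide.

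Subtracting an element of $\mathbb C[Z,\Omega]\otimes\mathbb CG^J$, we may assume that $f=f_J$ vanishes on $L_\ell L_m=0$. Suppose $f\ne0$; we derive a contradiction. Replacing $X$ by $XX^\dagger$, we may assume that $f$ is Hermitian at real points.

**Step 3: choosing a point.** Take orthonormal complex coordinates $(x_1,x_0)$ in which the reflection $s\in\mathcal S_\ell$ conjugates $x_1$. The coordinates along $m$ and $m'$ are proportional to $x_2=x_0+\beta x_1$ and $x_0+\beta'x_1$, where $\beta\beta'\ne0$ and $|\beta|\ne|\beta'|$.

Put $K=sJ_{m'}s$, a sheet adjacent to $J_\ell$. Put $y=\mu_J-\mu_K=2(L_{m'}-L_\ell)\circ s$. On $\Sigma_{w_1,w_2}$, up to a nonzero constant,
$$y=\operatorname{Im}\big(\bar w_2(\beta'\bar w_1-\beta w_1)\big)\det(r_1,r_2).$$
So $y$ vanishes on the union $\Sigma'$ of the spaces $\Sigma_{w_1,w_2}$ with $w_2\in\mathbb R_{>0}(\beta'\bar w_1-\beta w_1)$. Along this curve, each of $w_1$, $w_2$, $w_1w_2$ and $w_2/w_1$ is nonconstant. In particular, the $e^{\theta J}$-translates of $\Sigma'$ are Zariski dense in $\Sigma$.

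Write $p=L_\ell$ and $q=L_m$. Let $e>0$ be the order of vanishing of $f$ along $\Sigma$. A generic point $o\in\Sigma'$ has the following properties.

- $\nabla_Jy\ne0$ at $o$, because $w_1w_2$ is nonconstant.
- The Poisson bracket $\{p,q\}$ is nonzero at $o$, and so is $L_{\ell'}$ for every root line $\ell'\neq\ell,m$. The degree $e$ part $f_0(p,q)$ of $f$ at $o$ is also nonzero. These conditions are $e^{\theta J}$-invariant, and they hold generically on $\Sigma$ by (Σ1) and (Σ2).
- $o$ lies over no mirror of $\mathcal S$. Indeed, if $(\alpha,x)$ vanished on $\Sigma'$, so would $(\alpha,\xi)$, and hence so would $L_{\ell'}$ for the root line $\ell'$ of $\alpha$. Then $\ell'$ would be $\ell$ or $m$, and $w_1$ or $w_2$ would be constant.
- $A_{JJ_\ell}A_{J_\ell K}A_{KJ_\ell}A_{J_\ell J}$ is a nonzero scalar at $o$. For any adjacent sheets $I,M$, formula (2.2) gives $A_{IM}A_{MI}=-c_{s'}^2(\epsilon^2+\tan^2\vartheta)$. Here $s'$ is the joining reflection and $\vartheta$ is the angle of $x$ in its plane. For our two edges this angle is, up to sign and a constant, the argument of $w_1$ or of $w_2$.

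**Step 4: a residue identity.** We work with formal pseudodifferential symbols whose terms are rational in $(x,\xi)$ and homogeneous in $\xi$. Write $O(k)$ for order at most $k$. Call a rational function *regular* if $y$ does not divide its denominator.

The map $\operatorname{ad}D$ is bijective on off-diagonal block matrices, and raises their order by exactly one. Solve $[D,W]=A$ with $W$ off-diagonal. Then
$$e^WZe^{-W}=D+R,\qquad R=\tfrac12[W,A]+O(-2).$$
All terms of $R$ and of $X'=e^WXe^{-W}$ are regular. Since $X'$ commutes with $D+R$, its off-diagonal part is $O(d-2)$. On $y=0$, the order $-1$ symbol $\rho$ of $R$ satisfies
$$\rho_{JK}=\sum_M\frac{A_{JM}A_{MK}}{\mu_J-\mu_M},\qquad \rho_{KJ}=\sum_M\frac{A_{KM}A_{MJ}}{\mu_J-\mu_M}.\tag{7.1}$$

Next take an off-diagonal $W'=O(-2)$ such that $[D,W']$ is the off-diagonal part of $R$. Conjugate by $e^{W'}$. The resulting $Z''$ has off-diagonal part $O(-3)$, so the resulting $X''$ has off-diagonal part $O(d-4)$. Moreover,
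$$Z''_{JJ}=D_J+R_{JJ}+\Phi+O(-4),\qquad X''_{JJ}=X'_{JJ}+O(d-4),$$
where $\Phi=\sum_{M\ne J}\rho_{JM}\rho_{MJ}/(\mu_J-\mu_M)$ has order $-3$. Only the term $M=K$ can fail to be regular, because the sheets lie on a sphere and no three are collinear.

Now $[Z''_{JJ},X''_{JJ}]=O(d-7)$. Take its term of order $d-3$, and the trace of its term of order $d-4$. Matrix commutators have trace zero, so we find that
$$[\Phi,f]\qquad\text{and}\qquad\operatorname{tr}\{\Phi,f\}+\nabla_J\chi\tag{7.2}$$
are regular, for some rational function $\chi$.

Near $o$, let $\theta$ be the analytic function with $\nabla_J\theta=1$ and $\theta=0$ on $y=0$. Let $\Xi$ be the $\nabla_J$-invariant meromorphic matrix that equals $\rho_{JK}\rho_{KJ}/\nabla_Jy$ on $y=0$. The polar part of $\Phi$ along $y=0$ is $\Xi/\theta$.

Take residues of (7.2) in $\theta$ along generic flow lines of $\nabla_J$. The derivative $\nabla_J\chi$ has no residue, and $\{\theta,f\}$ is constant along the flow. Applying this to every power $X^k$ gives
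$$[\Xi,f]=0,\qquad\operatorname{tr}\{\Xi,f^k\}=0\quad(k\ge1).\tag{7.3}$$

**Step 5: the contradiction.** The functions $p$ and $q$ are $\nabla_J$-invariant. By (7.1) and Step 3, the lowest-degree part of $\Xi$ at $o$ is
$$\Xi_0=\frac{b_1}{p^2}+\frac T{pq}+\frac{b_2}{q^2}.$$
Here $b_1\neq0$ and $b_2$ are scalars, and $T$ is a constant matrix.

Since $\{p,q\}(o)\ne0$, the lowest-degree terms of (7.3) give $[T,f_0]=0$ and $\operatorname{tr}(d\Xi_0\wedge df_0^k)=0$ in the $(p,q)$-plane. Let $(t_i,\lambda_i)$ be the joint eigenvalues of $(T,f_0)$, chosen analytically on a small open set. Then
$$\sum_i\lambda_i^{k-1}\,d\Big(\frac{b_1}{p^2}+\frac{t_i}{pq}+\frac{b_2}{q^2}\Big)\wedge d\lambda_i=0\qquad(k\geq1).$$

The matrix $f_0$ is nonzero and Hermitian at real points, so it has a nonzero eigenvalue $\lambda$. By Vandermonde, $d\nu\wedge d\lambda=0$, where
$$\nu=\frac{b_1}{p^2}+\frac{t_*}{pq}+\frac{b_2}{q^2}$$
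and $t_*$ is the mean of the $t_i$ with $\lambda_i=\lambda$.

The functions $\lambda$ and $\nu$ are homogeneous of degrees $e$ and $-2$. Hence $\lambda^2\nu^e$ is a nonzero constant. This constant is therefore an eigenvalue of $\nu^ef_0^2$ wherever that matrix is defined.

Set $p=1$. If $\nu(1,q)$ is nonconstant, it vanishes at some $q\ne0$, because $b_1\neq0$. If it is constant, then $\nu^ef_0^2\to0$ as $q\to0$, because $f_0(1,0)=0$. Both cases are contradictions. ∎

## 8. Proof of Corollary D

The centre of $\mathcal U$ acts by scalars on each irreducible lowest weight $\mathfrak g$-module. This gives the first assertion.

Under Theorem B or C, the centraliser is a finite module over $\mathbb C[Z,\Omega]$. Its images on the multiplicity spaces therefore have uniformly bounded dimension. It suffices to find multiplicity spaces of unbounded dimension.

In the degree $k$ part $M_c(\tau)_k$, the joint kernel of the $\zeta_j$ is the orthogonal complement of $\sum_jz_jM_c(\tau)_{k-1}$. Its dimension is $\binom{k+n-1}{n-1}\dim\tau$. It is killed by $E_-$, and
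$$Z_0-\sigma=H-n-2\sum_jz_j\zeta_j$$
acts on it by a scalar. So it lies in one multiplicity space when $\epsilon=-1$. Its tensor product with $\Lambda^0$ is killed by $F_-$ and $\bar F_-$, and lies in one spinor multiplicity space. For $\epsilon=1$, use the $\bar\zeta_j$ instead.

Finally let $\epsilon=0$, and let $g\in G$ be an involution anticommuting with $J$. Then $g$ anticommutes with $Z_0$. So the kernel of $Z_0$ on the space $\mathcal H_k$ of Dunkl harmonics has dimension at least $|\operatorname{tr}(g|\mathcal H_k)|$. The eigenvalues $\pm1$ of $g$ on $E$ each have multiplicity $n$, so
$$\sum_k\operatorname{tr}(g|\mathcal H_k)\,t^k=(1-t^2)^{1-n}.$$
These coefficients are unbounded for $n\ge3$. ∎
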